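\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}{\overline{q}}
\newcommand{\one}{\mathbf{1}}

\title[Active product development: a short proof]{Active Product Development:\\ A Short Proof of the Three-Stage Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the model of Oliveros (2025), the quality of a product follows a Brownian motion, and a developer may abort the project, pay to restart from her best version, or pay to launch that version. His main result describes the optimal policy by a free boundary with three consecutive stages. We give a short, self-contained proof. The value at the running maximum solves a single differential equation with a continuous right-hand side. One application of It\^o's formula shows that any solution is the value, and a translation argument puts the stages in order. The proof covers every drift and every project whose maximal profit exceeds the launch cost. It also shows that the optimal policy is unique up to ties, and it determines exactly when the restart stage is present.
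\end{abstract}

\maketitle

\noindent\textit{Keywords:} Innovation, impulse control, running maximum.\qquad \textit{JEL:} C61, D81, O31.

\section{Introduction}

Work on a new product seldom improves it steadily. Some changes leave the current version worse than an earlier one, and the developer must decide how long to wait for a recovery. When her patience runs out she can give up, return to her best version and try again, or take that version to market.

\citet{Oliveros} studies this choice when quality follows a Brownian motion. His main result (Proposition~2 there, with its Corollary~3) says that the developer intervenes when quality falls far enough below its record, and that the record determines what she does. She aborts when it is low, restarts when it is intermediate, and launches when it is high. The setback she tolerates grows in the first stage and shrinks in the other two.

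The original proof takes the free boundary as the unknown. This leads to three differential equations, which must be joined at two unknown cutoffs. The last equation is singular at the very point where its terminal condition is imposed, and its solutions are sorted by a second-order case analysis.

In this paper we take as the unknown the value $u(m)$ of a project whose current quality equals its record $m$. The proof then has three steps. First, $u$ solves one equation across all stages, and this equation has no singularity, so Peano's theorem provides a solution. Second, It\^o's formula shows that any solution is the true value. Third, running one policy from two different records shows that $u$ grows more slowly than profit, which orders the stages. No pieces have to be joined, and the three boundary equations are instances of one identity.

The paper proceeds as follows. Section~\ref{sec:lit} reviews related work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:solve} constructs the solution and states the main result, Proposition~\ref{prop:main}. It also corrects a misprint in the original statement and makes its assumption of a large market precise. Section~\ref{sec:concl} concludes, and the Appendix contains all proofs.

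\section{Literature Review}\label{sec:lit}

The model belongs to the literature on search along a Brownian path that follows \citet{Callander}. In \citet{UY}, \citet{Wong} and \citet{HUW}, an agent keeps her best discovery and stops after a large enough drawdown. \citet{Oliveros} adds the option of paying to return to the record. The model, the three-stage result, the function $g$ below, the form \eqref{eq:W} of the value, and the idea of solving backwards from the ideal quality are all his. We know of no other proof of his result, and we use none of his lemmas.

\medskip

On the technical side, smooth pasting, the reflection condition and verification by It\^o's formula are the usual tools for stopping problems with a running maximum; see \citet{DSS}, \citet{Peskir} and \citet{PS}. That literature typically derives an equation for the boundary and must then select the right solution, a difficulty examined by \citet{RZ}. Closer to our approach, \citet{EO} first compute the value on the diagonal, by excursion theory, and then solve a one-dimensional problem at each level of the maximum. Their problem has no restarts.

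\medskip

Treating a restart as stopping with an endogenous payoff is standard in impulse control; see \citet{HST} for the classical Brownian problem and \citet{BCT} for a recent application to projects. Comparing two initial states under one policy is also a familiar device. Our contribution is to combine these ideas in the single equation \eqref{eq:ode}, for which existence, optimality and the order of the stages each have a short proof.

\section{The model}\label{sec:model}

A developer discounts at rate $r>0$ and pays the normalized flow cost $c>0$ while she works. A restart costs $R>0$, a launch costs $L>0$, and aborting is free. A product of quality $q\ge0$ is worth $\pi(q)$, where $\pi$ is $C^2$ and strictly concave, with its maximum at $\q>0$. Throughout we assume that
\[
\pi(\q)>L .
\]

\subsection{Development process}
Let $B$ be a standard Brownian motion for a filtration satisfying the usual conditions, and let $X_t=\mu t+\sigma B_t$ with $\sigma>0$ and $\mu\in\mathbb R$.\footnote{The restrictions $\mu>0$ and $L>R>c$ of \citet{Oliveros} will not be needed.}

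\begin{definition}
A policy consists of an almost surely finite stopping time $T$, at which development ends, and an increasing sequence $\mathcal T$ of stopping times, at which it is restarted. Only restarts before $T$ are carried out, and they are almost surely finite in number.
\end{definition}

From an initial state $(z,m)$ with $z\le0\le m$, quality $Y$ starts at $m+z$, moves with $X$, and is reset at each restart to the record $M_t=\max\{m,\sup_{s\le t}Y_s\}$. Put $Z=Y-M\le0$. Then $M$ is continuous and nondecreasing, and it grows only when $Z=0$. Between restarts $dZ=dX-dM$, and at a restart $Z$ jumps to $0$. If the stopping times are held fixed, a change in $m$ translates $M$ and leaves $Z$ unchanged.

The payoff of a policy is
\[
U=\E\Big[e^{-rT}\max\{\pi(M_T)-L,0\}-\int_0^T re^{-rs}c\,ds-R\sum_{\tau\in\mathcal T}e^{-r\tau}\Big],
\]
and $W(z,m)$ denotes its supremum over policies. Define
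\[
p(m)=\pi(m)-L+c,\qquad G(m)=\max\{c,p(m)\}.
\]
Adding $c$ to the payoff absorbs the flow cost:
\begin{equation}\label{eq:payoff}
U+c=\E\Big[e^{-rT}G(M_T)-R\sum_{\tau\in\mathcal T}e^{-r\tau}\Big].
\end{equation}

\section{Solving the model}\label{sec:solve}

We first reduce the problem to one differential equation. We then turn its solution into the value function and read off the three stages. Finally, we ask when the stages are nondegenerate.

\subsection{Simplifying the problem}
Let $\gamma_1>0>\gamma_2$ be the roots of $\frac{\sigma^2}{2}\gamma^2+\mu\gamma=r$, and let
\[
g(x)=\frac{\gamma_1e^{\gamma_2x}-\gamma_2e^{\gamma_1x}}{\gamma_1-\gamma_2}.
\]
This is the solution of $\frac{\sigma^2}{2}g''+\mu g'=rg$ with $g(0)=1$ and $g'(0)=0$. It maps $[0,\infty)$ onto $[1,\infty)$, with $g'>0$ on $(0,\infty)$. Since $g'=\gamma_1(g-e^{\gamma_2x})$,
\begin{equation}\label{eq:g}
\gamma_1(g-1)\le g'\le\gamma_1g\qquad\text{on }[0,\infty).
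\end{equation}

To motivate the equation, write $u(m)=W(0,m)+c$. In the units of \eqref{eq:payoff}, aborting is worth $c$, restarting is worth $u-R$, and launching is worth $p$. Let $h$ be the largest of the three, and suppose that the developer intervenes at $z=-\delta(m)$. Value matching and smooth pasting suggest $W+c=h\,g(z+\delta)$. At $z=0$, this formula and the reflection condition $W_m=W_z$ become
\begin{equation}\label{eq:pair}
u=h\,g(\delta),\qquad u'=h\,g'(\delta).
\end{equation}
We eliminate $\delta$. Define the continuous function $\phi$ by $\phi(s)=g'(g^{-1}(s))$ for $s\ge1$ and $\phi(s)=0$ for $s\le1$. The whole analysis rests on the terminal value problem
\begin{equation}\label{eq:ode}
u'=h\,\phi(u/h),\qquad h=\max\{c,\;u-R,\;p\},\qquad u(\q)=p(\q).
\end{equation}
The proofs start from \eqref{eq:ode} and do not rely on its motivation.

\begin{lemma}\label{lem:ode}
Problem \eqref{eq:ode} has a $C^1$ solution on $[0,\q]$. Every solution is nondecreasing and satisfies $u\ge h$, so that $\delta=g^{-1}(u/h)$ is continuous and \eqref{eq:pair} holds. There is $a\in[0,\q)$ such that $u=h=c$ on $[0,a)$ and $\delta>0$ on $(a,\q)$. The functions $h$ and $\delta$ are absolutely continuous, and almost everywhere
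\begin{equation}\label{eq:key}
h'g(\delta)=h\,g'(\delta)\,(1-\delta'),\qquad \delta'\le1 .
\end{equation}
\end{lemma}

\subsection{Candidate Value Function}
Fix a solution of \eqref{eq:ode}, and extend it continuously by setting $u=h=G$ and $\delta=0$ on $[\q,\infty)$. Then $h=\max\{G,u-R\}$ everywhere. A \emph{threshold policy} intervenes as soon as $Z_t\le-\delta(M_t)$, and it chooses an action whose worth ($c$, $u-R$ or $p$) equals $h(M_t)$.

\begin{proposition}\label{prop:ver}
A policy is optimal if and only if it is almost surely a threshold policy, and
\begin{equation}\label{eq:W}
W(z,m)+c=h(m)\,g\big((z+\delta(m))^+\big).
\end{equation}
In particular $u=W(0,\cdot)+c$, so the solution of \eqref{eq:ode} is unique.
\end{proposition}

It remains to locate the three actions. Because $u$ and $p$ are nondecreasing on $[0,\q]$, aborting can be best only at low records. The comparison between restarting and launching is settled by concavity.

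\begin{lemma}\label{lem:shift}
The function $u-p$ is strictly decreasing on $[0,\q]$.
\end{lemma}

We can now state the main result. Let $\ell=\min\{m\ge0:\pi(m)\ge L\}$ be the lowest quality that covers the launch cost.

\begin{proposition}\label{prop:main}
The boundary $z^*=-\delta$ is continuous and piecewise differentiable. There are cutoffs $0\le a\le m_0\le m_1<m^*=\q$ with the following properties.
\begin{enumerate}
\item[(i)] The optimal policy, unique up to ties between actions, continues while $z>z^*(m)$. Otherwise it aborts if $m<m_0$, restarts if $m_0\le m<m_1$, and launches if $m_1\le m\le m^*$. At any $m\ge m^*$ it stops at once.
\item[(ii)] The boundary vanishes on $[0,a)$ and on $[m^*,\infty)$, and
\begin{equation}\label{eq:z}
\frac{dz^*}{dm}=
\begin{cases}
-1 & \text{on }(a,m_0),\\[3pt]
g(-z^*)-1 & \text{on }(m_0,m_1),\\[3pt]
\dfrac{\pi'(m)}{\pi(m)-L+c}\,\dfrac{g(-z^*)}{g'(-z^*)}-1 & \text{on }(m_1,m^*).
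\end{cases}
\end{equation}
\item[(iii)] If $m_0<m_1$, then
\[
m_0\Big(g(-z^*(m_0))-\frac{R+c}{c}\Big)=0,\qquad
g(-z^*(m_1))=1+\frac{R}{\pi(m_1)-L+c}.
\]
\item[(iv)] We have $a=0$ and $m_0<m_1$ whenever $\pi(\q)$ is large, in the sense that
\begin{equation}\label{eq:large}
\pi(\q)-L+c>\max\big\{c\,e^{\gamma_1\q},\;(p(\ell)+R)\,e^{\gamma_1(\q-\ell)}\big\}.
\end{equation}
\end{enumerate}
\end{proposition}

The case $a=0$, $m_0<m_1$ is Proposition~2 of \citet{Oliveros}, who assumes informally that $\pi(\q)\gg L$. Parts (i)--(iii) hold without that assumption, and part (iv) gives it a precise form.

The third line of \eqref{eq:z} is the equation derived in the appendix of that paper. The statement there prints $\frac{\pi'}{p}\frac{g'(-z^*)}{g(-z^*)}$ instead. This must be a misprint: together with $z^*(\q)=0$ it would force $z^*\equiv0$ in the last stage, contrary to (iii).

\begin{corollary}\label{cor:value}
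For $z^*(m)\le z\le0$,
\[
W(z,m)+c=
\begin{cases}
c\,g(z-z^*(m)) & \text{if } m<m_0,\\[3pt]
\dfrac{R}{g(-z^*(m))-1}\,g(z-z^*(m)) & \text{if } m_0\le m<m_1,\\[9pt]
(\pi(m)-L+c)\,g(z-z^*(m)) & \text{if } m_1\le m<m^*,\\[3pt]
\max\{\pi(m)-L,0\}+c & \text{if } m\ge m^*.
\end{cases}
\]
The value is constant in $z$ below the boundary and strictly increasing in $z$ above it, and $W(0,\cdot)$ is $C^1$ and strictly increasing on $[a,\q]$. The boundary is strictly concave on $(m_0,m_1)$ and has a positive derivative on $(m_0,m_1)$ and on $(m_1,m^*)$. Its left derivative at $m^*$ is
\[
\lambda=\sqrt{\frac14+\frac{\pi''(\q)}{\gamma_1\gamma_2\,p(\q)}}-\frac12 .
\]
\end{corollary}

The maximum in the last line of the value function only records that aborting remains available when $\pi(m)<L$.

\subsection{The impact of market size}
Condition \eqref{eq:large} is sufficient for a restart stage. The exact condition compares $R$ with the largest gain from continuing when restarts are unavailable. This result is not used in the proof of Proposition~\ref{prop:main}.

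\begin{proposition}\label{prop:size}
The problem $v'=G\,\phi(v/G)$, $v(\q)=p(\q)$, has a unique solution on $[0,\q]$. Let $\overline R=v(\ell)-p(\ell)$. Then $m_0<m_1$ if and only if $R<\overline R$. Moreover, $0<\overline R\le\pi'(\ell)/\gamma_1$.
\end{proposition}

It follows that ``large'' must be understood relative to the other primitives, and not only to $L$. Take $\pi(q)=\varepsilon q\,(1-q/(2\q))$ with $\varepsilon\le\gamma_1R$. Then $\pi(\q)=\varepsilon\q/2$ can be as large as we like, yet $m_0=m_1=\ell\ge L/\varepsilon$, so there is no restart stage. In this example $\ell-a\le\delta(\ell)\le g^{-1}(1+R/c)$. For small $\varepsilon$ we therefore also have $a>0$, and the project is aborted at the outset.

\section{Conclusion}\label{sec:concl}

The three stages of development correspond to the three terms of the maximum in \eqref{eq:ode}. Since that maximum is continuous, the stages fit together automatically. They occur in the order abort, restart, launch because a higher record raises the value of the project, but by less than it raises the value of an immediate launch. We have not revisited the comparative statics of \citet{Oliveros}, for which the single equation \eqref{eq:ode} may be a convenient starting point.

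\appendix

\section{Main proofs}

We use two textbook theorems. The first is Peano's theorem: if $\Phi$ is continuous on $[0,\q]\times\mathbb R$ and $|\Phi(m,u)|\le K|u|$, then $u'=\Phi(m,u)$ has a $C^1$ solution on all of $[0,\q]$ through any given point \citep[Chapter~II; the growth bound excludes blow-up]{Hartman}. The second is It\^o's formula for continuous semimartingales, which holds for every $C^1$ function with a locally Lipschitz derivative \citep[Section~3.7]{KS}.

\subsection*{Proof of Lemma~\ref{lem:ode}}
The right-hand side of \eqref{eq:ode} is continuous in $(m,u)$, and by \eqref{eq:g} it lies between $0$ and $\gamma_1|u|$. So a solution exists, and every solution is nondecreasing.

Note that $u'=0$ wherever $u\le h$, while $p'>0$ on $[0,\q)$. If $u-p\le0$ at some point of $[0,\q)$, then $u-p$ decreases strictly from there on and cannot vanish at $\q$. If $u<c$ at some point, then $u$ is constant from there on, contrary to $u(\q)>c$. Hence $u>p$ on $[0,\q)$ and $u\ge c$. It follows that $u\ge h$, with equality at $m<\q$ exactly when $u(m)=c$. We take $a=\inf\{m:u(m)>c\}$.

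On $[0,a)$ we have $h'=\delta=0$, so \eqref{eq:key} holds there. The function $h$ is Lipschitz and nondecreasing, being a maximum of three such functions. On $(a,\q)$, therefore, $\delta$ is locally Lipschitz. Differentiating the first equation of \eqref{eq:pair} and comparing with the second gives the identity in \eqref{eq:key}, and $h'\ge0$ then gives $\delta'\le1$. Finally, $m-\delta(m)$ is continuous and monotone on $[a,\q]$ and locally Lipschitz in the interior. Hence it is absolutely continuous, and so is $\delta$. \qed

\subsection*{Proof of Proposition~\ref{prop:ver}}
Let $f(x)=g(x^+)$, and let $F(z,m)=h(m)f(z+\delta(m))$ be the right-hand side of \eqref{eq:W}. Then $F(0,m)=u(m)$ and
\begin{equation}\label{eq:dom}
F\ge h=\max\{G,u-R\},\qquad\text{with $F=h$ exactly when } z+\delta(m)\le0 .
\end{equation}
The function $f$ is $C^1$ with a locally Lipschitz derivative, and $\frac{\sigma^2}{2}f''+\mu f'-rf=-r\one_{\{x<0\}}$ for $x\ne0$.

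\medskip
\emph{Upper bound.} Take any policy, and put $\xi_t=Z_t+\delta(M_t)$ and $F_t=F(Z_t,M_t)=h(M_t)f(\xi_t)$. Since $M$ is continuous and nondecreasing, $\int_0^t\psi(M_s)\,dM_s=\int_m^{M_t}\psi(x)\,dx$ for locally integrable $\psi$. So the chain rule applies to $h(M)$ and $\delta(M)$, and null sets of levels carry no $dM$-mass. Between restarts,
\begin{equation}\label{eq:xi}
d\xi=dX-(1-\delta'(M))\,dM .
\end{equation}
The record grows only when $Z=0$, that is, when $\xi=\delta(M)$. With $h$, $\delta$ and their derivatives evaluated at $M_t$, It\^o's formula therefore gives, between restarts,
\[
d(e^{-rt}F_t)=e^{-rt}\Big(\sigma hf'(\xi)\,dB-rh\one_{\{\xi<0\}}\,dt+\big[h'g(\delta)-hg'(\delta)(1-\delta')\big]\,dM\Big).
\]
The bracket vanishes on $[0,\q]$ by \eqref{eq:key}, and it equals $G'\le0$ beyond $\q$. The $dB$ term is an $L^2$-bounded martingale, because $h\le p(\q)$ and $\xi\le\max\delta$. At a restart $\tau$, the process $F_t$ jumps from $F_{\tau-}$ to $u(M_\tau)$. Integrating up to $T$, taking expectations and using \eqref{eq:payoff}, we obtain
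\begin{equation}\label{eq:gap}
\begin{split}
F(z,m)-(U+c)=\E\Big[\,&e^{-rT}\big(F_T-G(M_T)\big)+\sum_{\tau\in\mathcal T}e^{-r\tau}\big(F_{\tau-}-u(M_\tau)+R\big)\\
&+\int_0^Tre^{-rt}h\one_{\{\xi_t<0\}}\,dt+\int_0^Te^{-rt}\one_{\{M_t>\q\}}|G'(M_t)|\,dM_t\Big].
\end{split}
\end{equation}
By \eqref{eq:dom}, all four terms are nonnegative. Hence $U+c\le F(z,m)$.

\medskip
\emph{Attainment.} A threshold policy keeps $\xi>0$, and hence $M<\q$, before $T$. It intervenes only when $F=h$, with an action worth $h$. So all four terms vanish, and we need only check that it is a policy.

At a restart $u=h+R$, so $\delta\ge g^{-1}(1+R/p(\q))>0$. Between two restarts $X$ must therefore fall by at least this constant, and by continuity restarts cannot accumulate. Before $T$, quality stays in $(-\max\delta,\q)$, and its increments are at least those of $X$. Almost surely some increment $X_{n+1}-X_n$ exceeds $\q+\max\delta$, so $T<\infty$. This proves \eqref{eq:W}.

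\medskip
\emph{Uniqueness.} An optimal policy makes every term of \eqref{eq:gap} vanish. By the first two terms and \eqref{eq:dom}, it intervenes only when $\xi\le0$, and with an action worth $h$. Let $S$ be the first time, from the start or after a given restart, at which $\xi\le0$. Until the next intervention, \eqref{eq:xi} and $\delta'\le1$ give $\xi_t\le X_t-X_S$. Almost surely this is negative at times arbitrarily close to $S$, so any delay would make the third term positive. \qed

\subsection*{Proof of Lemma~\ref{lem:shift}}
Let $0\le m<n<\q$. If $\delta(n)=0$, then $u(m)=u(n)=c$, and the claim follows from $p(m)<p(n)$. Otherwise take the optimal policy from $(0,n)$, for which $T>0$ and $n\le M_T\le\q$. Used from $(0,m)$, the same stopping times incur the same restart costs and end with the record $M_T-(n-m)$. Since $p$ is increasing and concave on $[0,\q]$,
\[
G(M_T)-G(M_T-n+m)\le p(M_T)-p(M_T-n+m)\le p(n)-p(m).
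\]
By \eqref{eq:payoff} and Proposition~\ref{prop:ver},
\[
u(n)-u(m)\le\E[e^{-rT}]\,\big(p(n)-p(m)\big)<p(n)-p(m).
\]
Continuity extends the strict monotonicity to $\q$. \qed

\subsection*{Proof of Proposition~\ref{prop:main}}
On $[0,\q]$, the functions $u$, $p$ and $p-u$ are continuous and nondecreasing. Hence
\[
\{m:\max\{u-R,p\}\ge c\}=[m_0,\q]\quad\text{and}\quad\{m:p\ge\max\{c,u-R\}\}=[m_1,\q]
\]
for some $m_0$ and $m_1$. The second set lies in the first and contains a left neighborhood of $\q$. The first is disjoint from $[0,a)$, where $p<u=c$. So $a\le m_0\le m_1<\q$, and
\begin{equation}\label{eq:h}
h=c\ \text{ on }[0,m_0),\qquad h=u-R\ \text{ on }[m_0,m_1),\qquad h=p\ \text{ on }[m_1,\q].
\end{equation}
Part (i) now follows from Proposition~\ref{prop:ver}.

For (ii), on each of the three open intervals $h$ is $C^1$ and $\delta>0$. So $\delta$ is $C^1$ there, and \eqref{eq:key} reads
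\[
1+\frac{dz^*}{dm}=\frac{h'}{h}\,\frac{g(\delta)}{g'(\delta)} .
\]
Substituting in turn $h'=0$, $h'=u'=hg'(\delta)$ and $h'=\pi'$ gives the three lines of \eqref{eq:z}.

For (iii), by continuity $u=h+R$ on $[m_0,m_1]$, so $g(\delta)=1+R/h$ there. Moreover $h(m_1)=p(m_1)$, and $h(m_0)=c$ if $m_0>0$.

For (iv), the bound $u'\le\gamma_1u$ gives $u(m)\ge p(\q)e^{-\gamma_1(\q-m)}$. Under \eqref{eq:large}, therefore, $u(0)>c$ and $u(\ell)-R>p(\ell)\ge c$. This means that $a=0$ and $m_0\le\ell<m_1$. \qed

\subsection*{Proof of Corollary~\ref{cor:value}}
Insert \eqref{eq:h} in \eqref{eq:W}, using $h=R/(g(\delta)-1)$ in the restart stage. The monotonicity of $W$ follows from \eqref{eq:W} and \eqref{eq:pair}. On $(m_0,m_1)$, the slope $g(-z^*)-1$ is positive, and hence it is also strictly decreasing. On $(m_1,\q)$ we have $g(\delta)-1=(u-p)/p$. The numerator is positive and decreasing, and $p'>0$, so $\delta'<0$.

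For the terminal slope, put $y(s)=\delta(\q-s)$. By \eqref{eq:z}, $y'=k(s)\,s/y-1$ for small $s>0$, where
\[
k(s)=\frac{\pi'(\q-s)}{s\,p(\q-s)}\,\frac{y\,g(y)}{g'(y)}\longrightarrow\frac{\pi''(\q)}{\gamma_1\gamma_2\,p(\q)}=\lambda(1+\lambda)\qquad\text{as }s\downarrow0 .
\]
Fix $b>\lambda$. For small $s$ we have $y'<b$ wherever $y\ge bs$. Since $y(0)=0$, it follows that $y\le bs$ near $0$. In the same way $y\ge bs$ near $0$ if $0<b<\lambda$. Hence $y(s)/s\to\lambda$. \qed

\subsection*{Proof of Proposition~\ref{prop:size}}
Solutions of either equation are at most $p(\q)$. So the problem for $v$ is \eqref{eq:ode} with restart cost $p(\q)$, and the preceding results apply to it. In particular $v$ is unique, $v-c$ is nondecreasing, and $v-p$ decreases strictly to zero. Hence $\max(v-G)=v(\ell)-p(\ell)=\overline R>0$. By \eqref{eq:g}, \eqref{eq:pair} and Lemma~\ref{lem:shift}, $\gamma_1\overline R\le v'(\ell)\le\pi'(\ell)$.

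On $(m_0,m_1)$ the function $u$ is strictly increasing, so $u-R>G$ there. Together with \eqref{eq:h}, this shows that $m_0=m_1$ if and only if $u-R\le G$ everywhere. In that case $h=G$, so $u=v$ and $R\ge\overline R$. Conversely, if $R\ge\overline R$, then $v$ solves \eqref{eq:ode}. Hence $u=v$ and $u-R\le G$ everywhere. \qed

\end{document}
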